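# Short Proofs of the Asymptotic Shape Theorems on Groups and on Random Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the principal shape theorems in the two parts of de Lima's thesis. The theorem on groups of polynomial growth is false as stated there, as an example on the Heisenberg group shows. We prove a corrected form that contains the revised theorems of Coletti and de Lima. The proof passes to the asymptotic cone first and then differentiates along curves, so no polygonal approximation is needed. The quantitative shape theorem on random geometric graphs is proved at full strength by a direct application of Talagrand's inequality, with no auxiliary graph.

**Keywords:** subadditive cocycles, limiting shape, nilpotent groups, first-passage percolation, Gilbert disk model.

## 1. Introduction

### 1.1 Background and Motivation

Pansu [15] proved that rescaled word metrics on a group of polynomial growth converge to a Carnot–Carathéodory metric. For stationary random metrics on $\mathbb Z^d$, shape theorems were obtained by Boivin [4] and Björklund [3]. On virtually nilpotent groups, Benjamini and Tessera [2] treated i.i.d. edge weights, and Cantrell and Furman [6] treated cocycles that are bi-Lipschitz to a word metric.

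De Lima's thesis [8, Theorems 3.1 and 3.2] replaces the bi-Lipschitz bounds by an upper tail estimate and a lower bound in expectation. **In that generality the statement is false** (Section 5). The revised version of the article by Coletti and de Lima [7] assumes an almost sure lower bound in the nonabelian case and weakens the other hypotheses. We prove this corrected theorem.

The second part of the thesis gives a rate of convergence for first-passage percolation (FPP) on random geometric graphs [8, Theorem 6.1]; see also de Lima and Valesin [9]. We prove that theorem with no added hypothesis.

### 1.2 Basic Description and Main Results

Let $\Gamma$ be an infinite finitely generated group of polynomial growth of degree $D$. Write $|x|$ for word length, $d_S(x,y)=|yx^{-1}|$ and $B(R)=\{x:|x|\le R\}$. By Gromov's theorem [12], we may fix a torsion-free nilpotent normal subgroup $N$ of finite index.

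Let $\Gamma$ act ergodically on $(\Omega,\mathbb P)$, preserving $\mathbb P$. Let $c:\Gamma\times\Omega\to[0,\infty)$ be a *subadditive cocycle*:
$$c(xy,\omega)\le c(y,\omega)+c(x,y\omega).$$
We normalize $c(e)=0$, which preserves this inequality. The function $d_\omega(x,y)=c(yx^{-1},x\omega)$ satisfies the triangle inequality and $d_{u\omega}(x,y)=d_\omega(xu,yu)$.

An $N$-invariant event of positive probability has probability at least $1/[\Gamma:N]$. Hence $\Omega$ splits into finitely many $N$-ergodic components, which $\Gamma$ permutes transitively. Consider the following conditions.

**(I)** Each $c(x)$ is integrable, and for some constant $\beta$, almost surely,
$$\sup_{x\in\Gamma}\big(\max\{d_\omega(e,x),d_\omega(x,e)\}-\beta|x|\big)<\infty .$$

**(II)** Almost surely, $\liminf c(x)/|x|>0$ as $|x|\to\infty$ in $N$.

**(II$^{\rm ab}$)** For each component $\Omega_0$ there is $a>0$ such that every $z\in N$ satisfies $\mathbb E[c(z^k)\mid\Omega_0]\ge a|z^k|$ for infinitely many $k$.

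**(III)** Almost surely, for each $\varepsilon>0$, all but finitely many $x\in N$ admit a chain $e=v_0,\dots,v_k=x$ in $\Gamma$ with
$$\max_j d_S(v_{j-1},v_j)\le\varepsilon|x|,\qquad \sum_j d_\omega(v_{j-1},v_j)\le c(x,\omega)+\varepsilon|x| .$$

The cone $(G,d_\infty)$ and the objects $q_n,V,\alpha,d_\phi$ are recalled in Section 2.

**Theorem 1.1 (Limiting Shape for Groups with Polynomial Growth).** *Assume (I). Assume also either (II) and (III), or that $N$ is abelian and (II$^{\rm ab}$) holds. On each component $\Omega_0$ there is a deterministic, possibly asymmetric norm $\phi$ on $V$, given by $\phi(\alpha(z))=\lim_k\mathbb E[c(z^k)\mid\Omega_0]/k$, such that almost surely on $\Omega_0$, for every $R$,*
$$\max_{x,y\in B(Rn)}\Big|\tfrac1n d_\omega(x,y)-d_\phi(q_nx,q_ny)\Big|\longrightarrow0. \tag{1.1}$$
*Moreover, $(\Gamma,\frac1nd_\omega,e)\to(G,d_\phi,e)$ in the pointed Gromov–Hausdorff sense, and $q_n(\{x:c(x)\le n\})$ converges in Hausdorff distance to $\{g:d_\phi(e,g)\le1\}$. The quasimetric $d_\phi$ is homogeneous and bi-Lipschitz equivalent to $d_\infty$. Its pointed isometry class does not depend on $\Omega_0$.*

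For asymmetric distances, Gromov–Hausdorff distortion is measured on ordered pairs, as in [7].

**Remark 1.2.** Theorem 1.1 contains [7, Theorems 1.1 and 1.2]. The upper hypothesis there is $\mathbb P(c(x)\ge t)\le g(t)$ for $t>\beta|x|$, with $g$ nonincreasing and $\int_1^\infty t^{D-1}g(t)\,dt<\infty$. The thesis assumes the stronger bound $g(t)=O(t^{-2D-\kappa})$. Either gives integrability and $\sum_{x\ne e} g(2\beta|x|)<\infty$, so (I) holds with $2\beta$ by Borel–Cantelli.

Conditions (II), (II$^{\rm ab}$) and (III) follow directly from the corresponding conditions of [7], whether these are imposed on $\Gamma$ or on $N$. Under (I), the bounded-step innerness condition of the thesis also implies (III). Finally, (1.1) implies (II), so the repaired lower bound is necessary.

Now join two points of a Poisson process of intensity $\lambda$ in $\mathbb R^d$, $d\ge2$, when their distance is less than $r$, where $r>r_c(\lambda)$. Let $\mathcal H$ be the infinite cluster, and give the edges i.i.d. passage times distributed as $\tau\ge0$. Let $\hat x$ be the vertex of $\mathcal H$ nearest to $x\in\mathbb R^d$, and let $T(x,y)$ be the first-passage time between $\hat x$ and $\hat y$. Put $H_t=\{x:T(0,x)\le t\}$, and let $\upsilon_d$ be the volume of the unit ball.

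**Theorem 1.3 (Quantitative Shape Theorem).** *Suppose that $\mathbb P(\tau=0)<1/(\lambda\upsilon_dr^d)$ and $\mathbb Ee^{\eta\tau}<\infty$ for some $\eta>0$. There are $\varphi,C\in(0,\infty)$ such that almost surely, for all large $t$,*
$$\Big(1-C\frac{\log t}{\sqrt t}\Big)B(0,\varphi)\subseteq\frac1tH_t\subseteq\Big(1+C\frac{\log t}{\sqrt t}\Big)B(0,\varphi).$$

The thesis proves this under the stronger assumption $\mathbb P(\tau=0)=0$.

### 1.3 Contributions and Overview

The proofs in [6, 7, 8] approximate horizontal curves by polygonal paths and estimate the cocycle along them. Here we first take a limit $\rho$ of the rescaled distances. One sandwich inequality (Proposition 3.3) transfers information from the origin to every base point of the cone. Both bounds on $\rho$ then come from one differentiation formula, (4.1). The density lemma behind the sandwich also replaces the finite-net tail estimate of [7], and finite extensions need no separate argument.

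Several ideas are borrowed. Moving a base point to a nearby good point by an ergodic theorem is used in [7] and goes back to [3, 4]. Extracting a limit curve from efficient chains comes from [6, 7]. Ultrafilter limits of groups are due to van den Dries and Wilkie [10].

For Theorem 1.3, the thesis adds a lattice of artificial edges, truncates the passage time, and compares the resulting models. We instead compare two typical configurations of the original model. Convex distance was first applied to FPP by Talagrand [17], and [1] points to it for isotropic models. Coarse-graining into boxes follows Garet and Marchand [11] and [8, 9]. The near-additivity argument from isotropy is that of Howard and Newman [13].

Sections 2–4 prove Theorem 1.1, and Section 5 gives the counterexamples. Section 6 proves Theorem 1.3 independently.

## 2. Preliminaries and Notation

Let $G$ be the Carnot group of $N$, with horizontal layer $V=N^{\rm ab}\otimes\mathbb R$. The canonical map $\alpha:N\to V$ has a full lattice as its image. Let $q_n:N\to G$ be the usual rescaling maps, written $\frac1n\bullet x$ in [8]. Extend them to $\Gamma$ by $q_n(wx)=q_n(x)$, where $x\in N$ and $w$ runs over fixed coset representatives, including $e$.

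The group $G$ carries a proper right-invariant Carnot–Carathéodory metric $d_\infty$ with the following deterministic properties. For (G1)–(G3) see [15], [5] and [6, §2.1]. Property (G4) is Pansu's differentiation theorem for curves [16].

**(G1)** Uniformly for $x,y\in B(Rn)$, we have $\frac1nd_S(x,y)-d_\infty(q_nx,q_ny)\to0$. Uniformly for such $x,y$ in $N$, also $d_\infty\big(q_n(xy),q_n(x)q_n(y)\big)\to0$.

**(G2)** Every $g\in G$ equals $\lim q_nx_n$ for some $x_n\in N$ with $|x_n|=O(n)$.

**(G3)** For $z\in N$ and $t>0$, we have $q_n(z^{\lfloor tn\rfloor})\to\exp(t\alpha(z))$.

**(G4)** A Lipschitz curve $\gamma:[0,1]\to G$ has, at almost every $s$, a derivative $\dot\gamma(s)\in V$ with
$$d_\infty\big(\gamma(s+t),\exp(t\dot\gamma(s))\gamma(s)\big)=o(t)\qquad(t\downarrow0).$$

For a possibly asymmetric norm $\phi$ on $V$, let $d_\phi(g,h)$ be the infimum of $\int_0^1\phi(\dot\gamma)$ over Lipschitz curves from $g$ to $h$. By construction it is right-invariant and homogeneous under the dilations of $G$.

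We use two ergodic theorems.

- **Kingman [14].** If $X_k\ge0$ are integrable and $X_{k+l}\le X_k+X_l\circ\theta^k$ for a measure-preserving $\theta$, then $X_k/k$ converges almost surely and in $L^1$.
- **Tessera [18].** For an ergodic measure-preserving action of a group of polynomial growth, the averages of an integrable function over word balls converge almost surely to its mean.

## 3. Preparatory and Intermediate Results

Fix a component $\Omega_0$ and replace $\mathbb P$ by $\mathbb P(\cdot\mid\Omega_0)$, so that $N$ acts ergodically. In this section we assume only (I).

**Lemma 3.1 (Good points are dense).** *Let $K$ be an almost surely finite random variable. Almost surely, for all $R,\varepsilon>0$ there is $m$ with the following property. For all large $n$, every $x\in B(Rn)$ is within word distance $\varepsilon n$ of some $u\in N$ with $K(u\omega)\le m$.*

*Proof.* Let $B_N(n)$ denote the balls of a word metric on $N$. Almost surely, for every integer $m$, the proportion of $u\in B_N(n)$ with $K(u\omega)>m$ tends to $\mathbb P(K>m)$.

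Since $N$ has finite index, there is an integer $C$ such that all the sets $\{u\in N:d_S(x,u)\le\varepsilon n\}$, with $x\in B(Rn)$, lie in $B_N(Cn)$. Balls have volume of order the $D$-th power of the radius. So for large $n$, each of these sets fills at least a fixed fraction $\kappa>0$ of $B_N(Cn)$. Choose $m$ with $\mathbb P(K>m)<\kappa$. ∎

**Lemma 3.2.** *Almost surely, for every $R$ and uniformly in $x,y\in B(Rn)$,*
$$d_\omega(x,y)\le\beta d_S(x,y)+o(n).$$

*Proof.* Let $K$ be the supremum in (I), and take $u$ for $x$ as in Lemma 3.1. By equivariance,
$$d_\omega(x,y)\le d_\omega(x,u)+d_\omega(u,y)\le\beta d_S(x,u)+\beta d_S(u,y)+2m\le\beta d_S(x,y)+2\beta\varepsilon n+2m .$$
Since $\varepsilon$ is arbitrary, the claim follows. ∎

Fix such an $\omega$ and a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. If $|x_n|=O(n)$, then $q_nx_n$ is bounded and has a $\mathcal U$-limit $g$; we write $x_n\rightsquigarrow g$. Define
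$$\rho(g,h)=\lim_{\mathcal U}\tfrac1nd_\omega(x_n,y_n)\qquad\text{for }x_n\rightsquigarrow g,\ y_n\rightsquigarrow h .$$
By Lemma 3.2 and (G1), this does not depend on the sequences. It satisfies the triangle inequality and $\rho\le\beta d_\infty$. Hence it is $\beta$-Lipschitz in each variable.

For $h\in G$, choose $z_n\in N$ as in (G2) with $q_nz_n\to h$, and put
$$\Phi^-(h)=\liminf_n\tfrac1nc(z_n,\omega),\qquad\Phi^+(h)=\limsup_n\tfrac1nc(z_n,\omega).$$
These are the minimum and maximum of $\rho(e,h)$ over all $\mathcal U$. They are therefore $\beta$-Lipschitz in $h$ and independent of the choice of $z_n$.

For fixed $u\in N$ we have $c(z_n,u\omega)=d_\omega(u,z_nu)$, where $q_nu\to e$ and $q_n(z_nu)\to h$. So $\Phi^\pm(h)$ are $N$-invariant random variables. By ergodicity on a countable dense set of $h$, and then continuity, $\Phi^\pm$ are almost surely deterministic functions.

**Proposition 3.3 (Sandwich inequality).** *Almost surely, for every $\mathcal U$ and all $g,h\in G$,*
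$$\Phi^-(h)\le\rho(g,hg)\le\Phi^+(h). \tag{3.1}$$

*Proof.* By continuity it suffices to treat countably many $h$. Fix $h$, its sequence $z_n$, and a rational $\delta>0$. Put $J=[\Phi^-(h)-\delta,\Phi^+(h)+\delta]$. Let $K(\omega)$ be the least positive integer such that $c(z_n,\omega)/n\in J$ for all $n\ge K(\omega)$. Take $\omega$ for which Lemma 3.1 holds with this $K$. This requirement does not involve $g$ or $\mathcal U$.

Let $x_n\rightsquigarrow g$ and $\varepsilon>0$. For large $n$, the lemma gives $u_n\in N$ with $d_S(x_n,u_n)\le\varepsilon n$ and $K(u_n\omega)\le m\le n$. Hence
$$\tfrac1nd_\omega(u_n,z_nu_n)=\tfrac1nc(z_n,u_n\omega)\in J .$$
If $u_n\rightsquigarrow g'$, then (G1) gives $d_\infty(g,g')\le\varepsilon$ and $z_nu_n\rightsquigarrow hg'$. Thus $\rho(g',hg')\in J$. Let $\varepsilon\to0$, using the continuity of $g\mapsto\rho(g,hg)$, and then let $\delta\to0$. ∎

**Corollary 3.4.** *There is a deterministic, continuous, subadditive and positively homogeneous $\phi:V\to[0,\infty)$ with $\phi(\alpha(z))=\lim_k\mathbb E[c(z^k)]/k$. Almost surely, for all $\mathcal U$, $g\in G$ and $v\in V$,*
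$$\rho(g,\exp(v)g)=\phi(v). \tag{3.2}$$

*Proof.* By Kingman's theorem and (G3), both $\Phi^\pm(\exp t\alpha(z))$ equal $t\lim_k c(z^k)/k$. This limit is therefore constant, and equals $t\lim_k\mathbb E[c(z^k)]/k$.

The vectors $t\alpha(z)$ are dense in $V$. So $\phi(v):=\Phi^-(\exp v)=\Phi^+(\exp v)$ is well defined, continuous and positively homogeneous, and (3.1) gives (3.2). Subadditivity follows from (3.2), the triangle inequality, and the formula $(\exp\frac vk\exp\frac wk)^k\to\exp(v+w)$. ∎

## 4. The Limiting Shape

*Proof of Theorem 1.1.* Fix $\omega$ for which Section 3 and the hypotheses hold, and fix any $\mathcal U$.

**Step 1: nondegeneracy.** There is $b>0$ with $\Phi^-\ge b\,d_\infty(e,\cdot)$. Under (II), this follows from (G1). Under (II$^{\rm ab}$), (G1) and (G3) give $\phi(\alpha(z))\ge a\,d_\infty(e,\exp\alpha(z))$. This extends to $V$ by homogeneity and density, and $G=\exp V$ when $N$ is abelian.

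By (3.1) we get $b\,d_\infty\le\rho\le\beta d_\infty$, and in particular $\phi$ is a possibly asymmetric norm. It also follows that
$$c(x,\omega)\ge\tfrac b2|x|\quad\text{for all but finitely many }x\in\Gamma .\tag{$*$}$$
Otherwise there would be exceptions $x_n$ with $|x_n|=n$ for infinitely many $n$. An ultrafilter containing those $n$ would give $h$ with $d_\infty(e,h)=1$ and $\rho(e,h)\le b/2$.

**Step 2: differentiation.** Let $\gamma$ be a Lipschitz curve. By (G4), (3.2) and the Lipschitz property of $\rho$, for almost every $s$,
$$\rho(\gamma(s),\gamma(s+t))=t\,\phi(\dot\gamma(s))+o(t)\qquad(t\downarrow0). \tag{4.1}$$

**Step 3: $\rho(e,h)\le d_\phi(e,h)$.** Let $\gamma$ be a Lipschitz curve from $e$ to $h$. The function $s\mapsto\rho(e,\gamma(s))$ is Lipschitz. By the triangle inequality and (4.1), its derivative is at most $\phi(\dot\gamma(s))$ almost everywhere. Integrate, and take the infimum over $\gamma$.

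**Step 4: $\rho(e,h)\ge d_\phi(e,h)$.** If $N$ is abelian, write $h=\exp v$. The straight segment gives $d_\phi(e,h)\le\phi(v)=\rho(e,h)$.

Otherwise let $h\ne e$, and take $x_n\in N$ as in (G2) with $q_nx_n\to h$. Apply (III) with $\varepsilon$ tending slowly to zero. It gives chains $(v_j)$ from $e$ to $x_n$, with steps of word length $o(n)$ and total cost $T_n=c(x_n)+o(n)=O(n)$.

Let $t_j$ be the cost of the chain up to $v_j$. Since $c(v_j)\le t_j\le T_n$, the bound $(*)$ keeps the chain in a word ball of radius $O(n)$. By Lemma 3.2, each step then costs $o(n)$, uniformly.

For $s\in[0,1]$, let $y_n(s)$ be the last $v_j$ with $t_j\le sT_n$. For this index, $t_j=sT_n+o(n)$. Define $\gamma(s)$ by $y_n(s)\rightsquigarrow\gamma(s)$. The triangle inequality along the chain gives
$$\rho(\gamma(s),\gamma(s'))\le(s'-s)\,\rho(e,h)\qquad(s\le s'),$$
as well as $\rho(e,\gamma(0))=0$ and $\gamma(1)=h$. As $\rho\ge b\,d_\infty$, the curve $\gamma$ is Lipschitz and starts at $e$. Now (4.1) gives $\phi(\dot\gamma)\le\rho(e,h)$ almost everywhere, and hence $d_\phi(e,h)\le\rho(e,h)$.

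**Step 5: conclusion.** Steps 3 and 4 hold for every $\mathcal U$, so $\Phi^-=\Phi^+=d_\phi(e,\cdot)$. By (3.1), $\rho=d_\phi$ on all of $G\times G$, for every $\mathcal U$. In particular, $d_\phi$ is bi-Lipschitz equivalent to $d_\infty$. If (1.1) failed along an infinite set of $n$, an ultrafilter containing that set would contradict $\rho=d_\phi$.

By $(*)$, a $d_\omega$-ball about $e$ of radius $O(n)$ lies in a word ball of radius $O(n)$. So (1.1) says that $q_n$ has vanishing distortion on it. By (G2) and compactness, the images become dense in the corresponding balls of $G$. This is the Gromov–Hausdorff convergence. It also gives convergence of the reached sets, because by dilation the closed unit ball of $d_\phi$ is the closure of the open one.

Finally, for $w\in\Gamma$ the map $x\mapsto xw$ is an isometry from $(\Gamma,d_{w\omega})$ to $(\Gamma,d_\omega)$. It moves the base point a finite distance, so the two proper pointed limits are isometric. Since $\Gamma$ permutes the components transitively, the proof is complete. ∎

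## 5. Examples: A Lower Bound in Expectation Is Not Enough

Besides the tail bound, [8, Theorems 3.1 and 3.2] assume two things in the torsion-free nilpotent case. The first is a lower bound that follows from $\mathbb E\,c(g)\ge a|g|$ for all $g$. The second is that, for each $\varepsilon>0$, the cost $c(g)$ is attained up to a factor $1+\varepsilon$ by chains with steps in a finite subset of $\Gamma\setminus[\Gamma,\Gamma]$. The following example satisfies all of these.

**Example 5.1 (The Heisenberg group).** Let $\Gamma=\mathbb Z^3$ with the product
$$(x',y',z')(x,y,z)=(x'+x,\ y'+y,\ z'+z+y'x).$$
It is torsion-free nilpotent, with abelianization $\mathbb Z^2$ and word length $|(x,y,z)|\asymp|x|+|y|+\sqrt{|z|}$. Take as generators $X=(1,0,0)$, $W=(1,0,1)$, $Y=(0,1,0)$ and their inverses. None of them lies in $[\Gamma,\Gamma]$. Left multiplication by $X$, $W$, $Y$ sends $(x,y,z)$ respectively to
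$$(x+1,y,z),\qquad(x+1,y,z+1),\qquad(x,y+1,z+x).$$

Let $(w_k)_{k\in\mathbb Z}$ be i.i.d. uniform on $(0,1)$. Give weight $w_k$ to all $X$- and $W$-edges between the planes $x=k$ and $x=k+1$. Give weight $1$ to all $Y$-edges. Let $d_\omega$ be the first-passage metric. The group acts ergodically, by shifting $(w_k)$ through its first coordinate. The tail bound holds because $c(g)\le|g|$, and nearly optimal paths provide the required chains.

*The mean grows linearly.* Let $E(j,n)$ be the event that $w_k\ge1/n$ for $j-n\le k<j+n$, and that the sums of $w_k$ over $[j-n,j)$ and over $[j,j+n)$ are both at least $n/4$. Its probability does not depend on $j$ and tends to $e^{-2}$.

Suppose that $|j|\le n$ and $E(j,n)$ occurs. A path from the plane $x=j$ that reaches $x=j\pm n$ costs at least $n/4$. Along any other path from that plane, each step changes $z$ by at most $2n$ times its weight. Therefore
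$$d_\omega\big((j,y,z),(x',y',z')\big)\ge\min\{n/4,\ |z'-z|/(2n)\}. \tag{5.1}$$
Taking $j=0$ and $n=\lceil\sqrt{|z|}\,\rceil$ shows that $\mathbb E\,c(x,y,z)\ge a'\sqrt{|z|}$ for some $a'>0$ and all large $|z|$. Also $\mathbb E\,c(x,y,z)\ge|x|/2+|y|$, and $\mathbb E\,c(g)\ge\mathbb E\min(w_{-1},w_0)=1/3$ for $g\ne e$. Hence $\mathbb E\,c(g)\ge a|g|$ for some $a>0$ and all $g$.

*There is no limit.* By the second Borel–Cantelli lemma, almost surely $kw_k\to0$ along some sequence of positive integers $k\to\infty$. Along it put $n=\lceil\sqrt{k/w_k}\,\rceil$, so that $k=o(n)$ and $nw_k\to0$.

Walk to the plane $x=k$, go $m$ times forward by $W$ and back by $X^{-1}$, and walk home. This shows $c(0,0,m)\le2k+2mw_k$. Thus $c(0,0,ln^2)=o(n)$ for every fixed $l\ge1$, although this element has word length of order $n$.

These scales $n$ can be chosen as functions of $(w_k)_{k\ge0}$, whereas $E(-n,n)$ depends only on $(w_k)_{k<0}$. By Fatou's lemma, with probability at least $e^{-2}$, the event $E(-n,n)$ occurs at infinitely many of them. At such scales the points $(-n,0,ln^2)$, for $0\le l\le L$, lie within $n+o(n)$ of $e$. By (5.1) they are pairwise at distance at least $n/4$. Since $L$ is arbitrary, $(\Gamma,\frac1nd_\omega,e)$ converges to no proper space.

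**Example 5.2 (Finite extensions).** As observed in [7], the mean bound in (II$^{\rm ab}$) must hold on each component. For instance, let $\Gamma=\mathbb Z^2\rtimes\mathbb Z_2$, where $\mathbb Z_2$ swaps the coordinates and also swaps the two points of $\Omega=\{1,2\}$. Put $c((v,s),i)=|v_{s(i)}|+1$ for $(v,s)\ne e$. This is a subadditive cocycle with mean $(|v_1|+|v_2|)/2+1$. Its scaling limit is a line, not a plane.

## 6. The Quantitative Shape Theorem on Random Geometric Graphs

Here $|\cdot|$ is the Euclidean norm, $C$ and $\kappa$ are positive constants that may change from line to line, and $n$ is large. The function $T$ is a pseudometric on $\mathbb R^d$, and the law of $T(x,y)$ depends only on $|x-y|$. Let $m(s)$ be a median of $T(x,y)$ for $|x-y|=s$.

### 6.1 Auxiliary Results

We use the same estimates on the unweighted graph as the thesis [20, Lemmas 3.3 and 3.4], [19, Lemma 4]. For some $\beta_0$, each of the following events has probability at most $Ce^{-\kappa s}$. The points $u,v$ are added to the process.

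1. The ball $B(x,s)$ does not meet $\mathcal H$.
2. The cluster of $u$ is finite and is not contained in $B(u,s)$.
3. The points $u,v$ are connected, at graph distance greater than $s$, where $s>\beta_0|u-v|$.

We also use Talagrand's convex distance inequality [17, Theorem 4.1.1], in the following form.

**(T)** *Let $A,A'$ be events in a finite product of probability spaces. Suppose that each $\omega\in A$ has a set of at most $p$ coordinates, in at least $k$ of which it differs from any given $\omega'\in A'$. Then $\mathbb P(A)\mathbb P(A')\le e^{-k^2/(4p)}$.*

**Lemma 6.1.** *There are $\delta,\beta>0$ such that, for any fixed $M\ge3$, there is $K$ with the following property. With $\ell=K\log n$ and $\Lambda=B(0,Mn)$, the event $\Omega_n$ on which (a)–(c) hold has probability at least $1-n^{-d-2}$.*

*(a) Every self-avoiding path from $B(0,2n)$ with $k\ge\ell$ edges has passage time at least $\delta k$.*

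*(b) Every point of $\Lambda$ is within $\ell$ of $\mathcal H$. Every vertex in $\Lambda$ whose cluster has Euclidean diameter at least $\ell$ belongs to $\mathcal H$.*

*(c) $T(x,y)\le\beta(|x-y|+\ell)$ for all $x,y\in\Lambda$.*

*Proof.* We show that the failure probability is at most $Cn^{2d}e^{-\kappa\ell}$, which suffices for large $K$.

Since $\mathbb Ee^{-\theta\tau}\to\mathbb P(\tau=0)$ as $\theta\to\infty$, we can choose $\theta,\delta>0$ with $\sigma:=\lambda\upsilon_dr^d\,e^{\theta\delta}\,\mathbb Ee^{-\theta\tau}<1$. By Mecke's formula and Markov's inequality, the expected number of $k$-edge paths violating (a) is at most $Cn^d\sigma^k$. Sum over $k\ge\ell$.

For (b), take $s=\ell/2$. Apply estimate 1 at lattice points, and estimate 2 with Mecke's formula.

For (c), let $u,v\in B(0,Mn+\ell)$ be connected vertices and put $s=\beta_0|u-v|+\ell$. By estimate 3, a path of at most $s$ edges joins them, except with probability $Ce^{-\kappa\ell}$. Choose this path from the graph alone. By Markov's inequality, its passage time exceeds $s(1+\log\mathbb Ee^{\eta\tau})/\eta$ with conditional probability at most $e^{-s}$. Sum over pairs by Mecke's formula, and use (b) with $u=\hat x$ and $v=\hat y$. ∎

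Take $M=3+4\beta r/\delta$. On $\Omega_n$, for $x,y\in B(0,n)$, property (c) gives $T(x,y)\le3\beta n$. By (a), the infimum defining $T(x,y)$ is attained by a path with at most $4\beta n/\delta$ edges. This geodesic stays in $B(0,(M-1)n)$.

Partition $\mathbb R^d$ into cubes of side $\ell$. Any $\lfloor\ell/r\rfloor$ consecutive vertices of a path lie in at most $2^d$ cubes. So the geodesic visits at most $Cn/\ell$ cubes.

We realize the model as a product over cubes. The coordinate of a cube $Q$ consists of its Poisson points, in lexicographic order, and an i.i.d. array $\tau(Q,i,Q',j)$. The edge between the $i$-th point of $Q$ and the $j$-th point of $Q'$ receives weight $\tau(Q,i,Q',j)$, where $(Q,i)$ precedes $(Q',j)$ in a fixed order. Thus an edge and its weight depend only on the cubes containing its endpoints.

### 6.2 Concentration of First-Passage Times

**Lemma 6.2 (Repairing a geodesic).** *Let $\omega,\omega'\in\Omega_n$ and $x,y\in B(0,n)$. Let $\gamma$ be a geodesic for $T_\omega(x,y)$. If $\omega$ and $\omega'$ differ in exactly $k$ of the cubes visited by $\gamma$, then*
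$$T_{\omega'}(x,y)\le T_\omega(x,y)+C\ell(k+1).$$

*Proof.* Consider the $k+2$ balls of radius $(\sqrt d+2)\ell$ centred at $x$, at $y$, and at the centres of these changed cubes. They lie in $\Lambda$, so by (c) each has $T_{\omega'}$-diameter at most $C\ell$.

Let $(u,v)$ be a step of $\gamma$ contained in none of the balls. Then $u$ is at distance at least $2\ell-r>\ell+r$ from the $k$ changed cubes and from the last vertex of $\gamma$. Follow $\gamma$ from $u$ until it is first at distance at least $\ell$ from $u$. This stretch avoids the changed cubes, so it is present in $\omega'$ with the same weights. By (b), it lies in the infinite cluster of $\omega'$. Hence $T_{\omega'}(u,v)$ is at most the weight of $(u,v)$ in $\omega$.

Now traverse the sequence formed by $x$, the vertices of $\gamma$, and $y$. Its first and last steps are contained in balls, by (b). Whenever the next step is contained in a ball, jump to the last term of the sequence in that ball. Each ball is used at most once, and the remaining steps cost at most $T_\omega(x,y)$ in total. The triangle inequality for $T_{\omega'}$ finishes the proof. ∎

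**Proposition 6.3.** *There is $K'$ such that the following holds with $\Delta=K'\sqrt n\log n$. Fix $|x|\le n/3$ and $1\le s\le n/3$. With probability at least $1-Cn^{-2}$, the event $\Omega_n$ occurs and*
$$|T(x,y)-m(s)|\le2\Delta\qquad\text{whenever }\big||y-x|-s\big|\le r+1 .$$

*Proof.* First fix $y$ with $|y-x|=s$. For real $a$, put
$$A=\Omega_n\cap\{T(x,y)\le a\},\qquad A'=\Omega_n\cap\{T(x,y)\ge a+\Delta\}.$$
For $\omega\in A$, consider the at most $Cn/\ell$ cubes visited by a geodesic. By Lemma 6.2, every $\omega'\in A'$ differs from $\omega$ in at least $\kappa\Delta/\ell$ of them.

Apply (T) to the projections of $A$ and $A'$ onto the finitely many cubes that meet $\Lambda$. These projections are analytic sets, hence measurable, and projecting does not decrease probability. For $K'$ large enough we obtain
$$\mathbb P(A)\mathbb P(A')\le\exp\big(-\kappa\Delta^2/(n\ell)\big)\le n^{-d-2}.$$
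The choice $a=m(s)$ makes $\mathbb P(A)\ge1/3$, and the choice $a=m(s)-\Delta$ makes $\mathbb P(A')\ge1/3$. Together with Lemma 6.1, these give
$$\mathbb P\big(|T(x,y)-m(s)|\ge\Delta\big)\le Cn^{-d-2}.$$

Take a union bound over a $1$-net of the sphere $|y-x|=s$ with at most $Cn^d$ points. By (c), passing from the net to the whole shell changes $T$ by at most $C\ell\le\Delta$. ∎

### 6.3 Proof of the Second Theorem

*Proof of Theorem 1.3.* Let $s,t$ be integers with $s,t\ge\sqrt{s+t}$ and $s+t$ large. Put $n=3(s+t)$ and $x=(s+t)e_1$. Choose a configuration for which Proposition 6.3 holds on three shells: those of radii $s$ and $s+t$ about $0$, and that of radius $t$ about $x$.

The triangle inequality through $se_1$ gives $m(s+t)\le m(s)+m(t)+6\Delta$.

For the converse, follow a geodesic from $\hat0$ to $\hat x$. Let $u$ be its first vertex with $|u|\ge s-r$. Then $|u|<s$, so $|u-x|>t$. Let $v$ be the first later vertex with $|v-x|\le t$. The points $u,v$ lie in the shells of radii $s,t$, and $T(0,x)\ge T(0,u)+T(v,x)$. Thus $m(s+t)\ge m(s)+m(t)-6\Delta$. We have proved
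$$|m(s+t)-m(s)-m(t)|\le C\sqrt{s+t}\,\log(s+t). \tag{6.1}$$

Apply (6.1) with equal arguments $2^js$, divide by $2^{j+1}$, and sum over $j$. This shows that $f(s)=\lim_j2^{-j}m(2^js)$ exists for every positive integer $s$, and that $|m(s)-f(s)|\le C\sqrt s\log s$ for large $s$.

Applying (6.1) to $2^js$ and $2^jt$ shows that $f$ is additive, so $f(s)=\mu s$ for some $\mu$. By (a) and (b), $m(s)\ge\delta s/(2r)$ for large $s$. Hence $\mu>0$.

Now apply Proposition 6.3 with $x=0$ and $n=3s$, for $s\in\mathbb N$. By Borel–Cantelli, almost surely,
$$\big|T(0,y)-\mu|y|\big|\le C\sqrt{|y|}\log|y|\qquad\text{for all large }|y| .$$
Also $T(0,\cdot)$ is bounded on bounded sets. So for large $t$, the inequality $T(0,y)\le t$ implies $|y|\le2t/\mu$, and then $\mu|y|\le t+C\sqrt t\log t$. Conversely, $\mu|y|\le t-C\sqrt t\log t$ implies $T(0,y)\le t$. This is the assertion, with $\varphi=1/\mu$. ∎
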